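# Computational Limits of Sparse and Low-rank Tensor Estimation via Cubic Sketchings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many Gaussian cubic sketchings an efficient method needs to estimate a tensor of rank $K$ with $s$-sparse factors in dimension $p$. With $q=\min(s,\sqrt p)$, the threshold is $Kq^2\min(K,q)$, up to logarithmic factors. Above it, a polynomial-time procedure recovers every such tensor with $K\le p^{3/4}$, with no assumption on incoherence or conditioning. Below it, every estimator of low degree in the responses fails. This holds even with equal weights and no noise, once $K$ exceeds a polylogarithm. We also obtain matching error rates under noise. The main tool is a dimension-free Markov inequality for sums of independent random vectors. As an application, we determine the low-degree specialization threshold of wide two-layer teacher networks. For the tanh, erf, sign and cubic activations it is $K^2p$, although these networks have only $Kp$ parameters.

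## 1 Introduction

Hao, Zhang and Cheng [1] introduced the cubic sketching model
$$y_i=\langle\mathscr T^*,\mathscr X_i\rangle+\epsilon_i,\qquad i=1,\dots,n.\tag{1.1}$$
Here $\mathscr X_i=x_i\circ x_i\circ x_i$ (the symmetric model) or $\mathscr X_i=u_i\circ v_i\circ w_i$ (the non-symmetric model), and the sketching vectors are independent standard Gaussians in $\mathbb R^p$. The tensor $\mathscr T^*$ has rank $K$ and $s$-sparse factors. The model covers regression with three-way interactions, low-memory compression of tensors, and two-layer networks with cubic activation.

The parameter has $O(Ks)$ degrees of freedom. The guarantee stated in [1] asks for about $K^2s^{3/2}$ symmetric or $s^{3/2}$ non-symmetric sketchings, and assumes incoherent factors with comparable weights. In the dense symmetric case, Kızıldağ [2] proved that $O(Kp)$ sketchings suffice for an intractable program, and asked what efficient methods can do. We address this question in all of $K$, $s$, $p$ and the noise level $\sigma$. Put
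$$q=\min(s,\sqrt p),\qquad \rho_n=K\min\Big\{\frac q{\sqrt n},\ \frac{q^3}n\Big\}.$$
Up to logarithmic factors, we prove the following.

1. If $\rho_n\ll1$, a polynomial-time estimator has squared error $\sigma^2\rho_n$ for every tensor in the class. Without noise it converges geometrically to $\mathscr T^*$ (Theorem 1).
2. No low-degree estimator improves on this rate. If $\rho_n\gg1$, none does appreciably better than the zero estimator, even when $\sigma=0$ (Theorem 2).

The transition $\rho_n=1$ occurs at $n=Kq^2\min(K,q)$:

| | $K\le q$ | $K\ge q$ |
|---|---|---|
| $s\le\sqrt p$ | $K^2s^2$ | $Ks^3$ |
| $s\ge\sqrt p$ | $K^2p$ | $Kp^{3/2}$ |

Thus for $K\le s\le\sqrt p$, the sample size is the square of the number of parameters.

The main difficulty is the noiseless lower bound. The cumulant method of Schramm and Wein [8] uses additive Gaussian noise, and here there is none. One expects the other $K-1$ components to act as noise for any given component. Yet together they have far fewer than $n$ degrees of freedom. We show that they nevertheless control the derivatives of low-degree polynomials as well as Gaussian noise of variance $K$ would (Lemma 2).

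The same lemma applies to two-layer teacher networks, also called committee machines, where Aubin et al. [6] found a computational gap. For even activations, Defilippis et al. [7] showed that message passing needs $K^{\beta_\star}p$ samples, where $\beta_\star$ is their noise sensitivity exponent. For other activations with $\beta_\star>1$ they derived a non-rigorous lower bound $K^{3/2}p$, and asked whether the exponent is again $\beta_\star$. Theorem 3 answers the low-degree version of this question for activations with a linear component. The exponent equals $\beta_\star=2$ for tanh and erf, but in general it is a different invariant.

Several other lines of work are related. Transforming the responses is known to give sample sizes nearly linear in $p$ when the rank is fixed [3, 4]. Oko et al. [5] proved statistical query lower bounds for noisy additive models. Their bounds concern either correlational queries or specially constructed activations. Wein [10] proved a low-degree bound for noiseless tensor decomposition by another method, and [9] extends [8] to other models. Cumulants are used in [11, 12] to study tests between sums of rank-one tensors and Gaussian tensors. Dimension-free Markov inequalities are known for Gaussian and product measures [13, 14], whereas our measures may be singular.

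Section 2 fixes notation and Section 3 gives the procedure. Section 4 states the main results and key lemmas. Section 5 treats two-layer networks, and Section 6 discusses limitations. All proofs are in the supplement.

## 2 Preliminary

We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ and $\|\cdot\|_*$ for Frobenius and nuclear norms. For a random variable or vector, $\|\cdot\|_k$ is the $L^k$ norm. Constants $C,c>0$ may change from line to line. The probabilists' Hermite polynomials are $\mathrm{He}_k$, and $[t^j]$ extracts a coefficient of a formal power series.

For an order-3 tensor $\mathscr T$, the $p\times p^2$ unfolding is $\mathscr T_{(1)}$ and the symmetrization is $\operatorname{Sym}\mathscr T$. The tensor $P\cdot\mathscr T$ is obtained by applying the matrix $P$ in all three modes. Put $\mathscr H(x)=x\circ x\circ x-3\operatorname{Sym}(x\circ I)$. For symmetric $\mathscr T$ and standard Gaussian $x$,
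$$\langle\mathscr T,x\circ x\circ x\rangle=\langle\mathscr T,\mathscr H(x)\rangle+\langle b,x\rangle,\qquad \mathbb E[\langle\mathscr T,\mathscr H(x)\rangle\mathscr H(x)]=6\mathscr T,\tag{2.1}$$
where $b_j=3\sum_l\mathscr T_{jll}$.

An $\mathbb R^M$-valued formal series in $t\in\mathbb R^N$ can be written as $P(t)=\sum_\alpha P_\alpha t^\alpha=\sum_dP_d(t^{\otimes d})$. Here $P_d$ is an $M\times N^d$ matrix, symmetric in its $d$ column indices, and
$$P_dP_d^\top=\sum_{|\alpha|=d}\frac{\alpha!}{d!}P_\alpha P_\alpha^\top\preceq\sum_{|\alpha|=d}P_\alpha P_\alpha^\top.\tag{2.2}$$
Given a degree $D$ and $r>0$, define
$$|P|_r=\sum_{d\le D}r^d\|P_d\|,\qquad |P|_{F,r}=\sum_{d\le D}r^d\|P_d\|_F.$$
Symmetrization is a contraction. Hence for a scalar series $Q$ we have $|PQ|_r\le|P|_r|Q|_r$ and $|PQ|_{F,r}\le|P|_{F,r}|Q|_r$.

## 3 Tensor Estimation via Cubic Sketchings

We give one procedure for the symmetric model over the class
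$$\mathcal F_{p,K,s}=\Big\{\operatorname{Sym}\sum_{k=1}^Ka_k\circ b_k\circ c_k:\ \|a_k\|_0,\|b_k\|_0,\|c_k\|_0\le s\Big\}.$$
This class contains the symmetric tensors of [1]. It also covers the non-symmetric model. To see this, take $x=(u,v,w)\in\mathbb R^{3p}$ and place the three factors in different blocks. Squared Frobenius norms then change by a factor of 6.

The procedure tracks $\mathscr T^*$ and its linear part $b^*$ from (2.1), starting at $\hat{\mathscr T}=0$ and $\hat b=0$. Given an accuracy $\varepsilon$, it runs $T_0=\lceil\log_2(10p/\varepsilon)\rceil$ rounds. Each round uses four fresh batches of size $m=\lfloor n/(4T_0)\rfloor$, with sample averages $\hat{\mathbb E}_1,\dots,\hat{\mathbb E}_4$. The residual
$$z=y-\langle\hat{\mathscr T},\mathscr H(x)\rangle-\langle\hat b,x\rangle$$
is always computed from the current estimates. Let $s_0=\min(3Ks,p)$ if $s\le\sqrt p$, and $s_0=p$ otherwise.

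**Step 1: Linear part.** Replace $\hat b$ by $\hat b+\hat{\mathbb E}_1[zx]$, and keep its $s_0$ entries of largest magnitude.

**Step 2: Residual subspace.** Choose an orthogonal projector $P$ as follows. In (A) and (B), $P$ projects onto the top $\min(6K,p)$ eigenvectors of the stated matrix.

- (A) If $m\le q^4$, let $S$ index the $\min(2s_0,p)$ largest diagonal entries of $\hat{\mathbb E}_2[z^2(xx^\top-I)]$. Use the $S\times S$ block of $\hat{\mathbb E}_3[z^2(xx^\top-I)]$.
- (B) If $m>q^4$ and $s>\sqrt p$, use the symmetric part of $\hat{\mathbb E}_2[z\mathscr H(x)]_{(1)}\,\hat{\mathbb E}_3[z\mathscr H(x)]_{(1)}^\top$.
- (C) Otherwise, take $P=I$.

**Step 3: Update and truncation.** Add $\frac16P\cdot\hat{\mathbb E}_4[z\mathscr H(x)]$ to $\hat{\mathscr T}$. In case (C), keep the $6Ks^3$ entries of largest magnitude and symmetrize. In cases (A) and (B), first restrict all modes to the indices of the $s_0$ rows of $\hat{\mathscr T}_{(1)}$ with largest norm. Then project all modes onto the top $\min(3K,p)$ left singular vectors of the resulting unfolding.

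The ingredients have precedents in principal Hessian directions [15, 3], diagonal screening [16], debiased unfolding [17] and tensor hard thresholding [18]. We apply them to the residual in every round, which removes any dependence on a condition number.

## 4 Theoretical Analysis

### 4.1 Assumptions

The upper bound needs one condition on the noise.

**Condition 1 (Sub-exponential noise).** The $\epsilon_i$ are i.i.d., centered and independent of the sketchings, with $\|\epsilon_i\|_k\le k\sigma$ for all $k\ge1$. The value $\sigma=0$ is allowed.

The lower bounds concern the following class.

**Definition 1 (Low-degree estimator).** An estimator has *degree $D$* if each of its entries is a polynomial of degree at most $D$ in the responses. The coefficients may be arbitrary measurable functions of the design.

This class contains the usual one, in which the degree in the design is also bounded. Failure at polylogarithmic degree is a standard form of evidence for computational hardness [8].

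### 4.2 Main Theoretical Results

**Theorem 1 (Upper Bound).** *Let $p\ge3$, $K\le p^{3/4}$ and $0<\varepsilon\le1/3$, and put $L=\log(np/\varepsilon)$. Suppose Condition 1 holds and $\rho_n\le L^{-C}$ for a large absolute constant $C$. For every $\mathscr T^*\in\mathcal F_{p,K,s}$, the polynomial-time procedure of Section 3 satisfies*
$$\|\hat{\mathscr T}-\mathscr T^*\|_F^2\le\varepsilon\|\mathscr T^*\|_F^2+L^C\sigma^2\rho_n$$
*with probability at least $1-\varepsilon$.*

For the lower bound, let $\mathscr T^*=\eta\sum_{k=1}^Ka_k\circ b_k\circ c_k$ with $\eta>0$. The $3K$ factors are independent. Each has a uniform support of size $s$ and is uniform on the unit sphere of that support. Then $\mathbb E\|\mathscr T^*\|_F^2=K\eta^2$.

**Theorem 2 (Lower Bound).** *There is an absolute constant $C_0$ with the following property. Consider the non-symmetric model with this prior and $N(0,\sigma^2)$ noise, where $\sigma\ge0$. Let $p\ge C_0$, $K\le p^{3/2}$ and $\ell\ge(D\log p)^{C_0}$, and put $\Lambda=K+\sigma^2/\eta^2$. If*
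$$\Lambda\ge\ell\qquad\text{and}\qquad n\le\Lambda q^2\min(\Lambda,q)/\ell,$$
*then every degree-$D$ estimator satisfies*
$$\mathbb E\|\hat{\mathscr T}-\mathscr T^*\|_F^2\ge(1-1/\log p)\,K\eta^2.$$

Taking $\sigma=0$, or $\eta^2=\sigma^2\min(1,\rho_n/K)/\ell$, gives the following.

**Corollary 1.** *Let $p,K,\ell$ be as in Theorem 2.*

*(a) If $\sigma=0$, $K\ge\ell$ and $n\le Kq^2\min(K,q)/\ell$, every degree-$D$ estimator has relative mean squared error at least $1-1/\log p$.*

*(b) If $\sigma>0$, every degree-$D$ estimator has worst-case risk at least $\sigma^2\min(K,\rho_n)/(2\ell)$.*

By the embedding in Section 3, these bounds also hold for the symmetric model over $\mathcal F_{3p,K,s}$, up to the factor 6 in (b). If $\ell$ is a power of $p$, then $D$ may be a power of $p$ too.

**Remark 1 (The sample size in [1]).** Take $s=p^{1/5}$, $K=p^{1/10}$ and $0<\sigma\le\eta$. With high probability our prior has orthogonal factors and equal weights, so it meets the structural conditions of [1]. Theorem 2 then requires about $K^2s^2$ non-symmetric sketchings. The sample size $(s\log p)^{3/2}$ stated in [1] for that model therefore lies well inside the hard region. The step in question there is the initialization, whose guarantee is imported from work on sparse tensor decomposition without a detailed proof. We use no result of [1].

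**Remark 2 (The noisy rate).** The rate $\sigma^2\rho_n$ is a worst case over signal strengths. It does not preclude the parametric rate $\sigma^2Ks\log p/n$ when all components are strong.

### 4.3 Key Lemmas: Markov Inequalities without Noise

Let $\theta,\theta_1,\dots,\theta_K$ be i.i.d., and let $f=f(\theta)\in\mathbb R^N$ have finite moments of all orders. Put
$$Y=\sum_{k=1}^Kf(\theta_k)+\sigma\xi,$$
where $\xi\sim N(0,I_N)$ is independent of the $\theta_k$.

Let $\mathsf D=(\mathsf D_1,\dots,\mathsf D_N)$ be constant-coefficient differential operators without zero-order terms. Suppose $\nabla=\pi(\mathsf D)$ for a polynomial map $\pi$ with $\pi(0)=0$. The basic case is $\mathsf D=\nabla$ and $\pi(t)=t$. For a centered square-integrable $\psi=\psi(\theta)\in\mathbb R^M$, define the formal series
$$\kappa^\psi(t)=\frac{\mathbb E[\psi\, e^{\langle\pi(t),f\rangle}]}{\mathbb E[e^{\langle\pi(t),f\rangle}]}.\tag{4.1}$$
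We say that $\mathrm M(r)$ holds if $\|\mathsf DF(Y)\|_2\le r\|F(Y)\|_2$ for all polynomials $F$ of degree at most $D$.

The first lemma is a version of the Schramm–Wein bound [8] in which $\mathrm M(r)$ replaces the noise.

**Lemma 1 (Correlation bound).** *Suppose $\mathrm M(r)$ holds. For every centered scalar $g(\theta)\in L^2$ and every $F$ of degree at most $D$,*
$$\mathbb E\Big(F(Y)-\sum_kg(\theta_k)\Big)^2\ge K\,\mathbb Eg^2-K^2|\kappa^g|_r^2.$$

**Lemma 2 (Markov inequality).**

*(a) If $\mathsf D=\nabla$ and $\sigma>0$, then $\mathrm M(\sqrt D/\sigma)$ holds.*

*(b) Let $K\ge2D$ and $r=5\sqrt{D/K}$. Suppose some centered $\psi$ satisfies*
$$\mathbb E\psi\psi^\top\preceq I,\qquad\|\kappa_1^\psi v\|\ge\tfrac12\|v\|\ \text{ for all }v\in\mathbb R^N,\qquad\sum_{d=2}^Dr^{d-1}\|\kappa_d^\psi\|\le\tfrac1{10}.$$
*Then $\mathrm M(r)$ holds for every $\sigma\ge0$.*

## 5 Application to Two-layer Networks

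Let $x_0,\dots,x_n$ be uniform on the unit sphere of $\mathbb R^p$, and let $\theta_1,\dots,\theta_K\sim N(0,I_p)$, all independent. We observe
$$y_i=\sum_{k=1}^K\varphi(\langle\theta_k,x_i\rangle),\qquad i=1,\dots,n,$$
and $x_0$ is a test point. In this section $z\sim N(0,1)$. The activation $\varphi$ is measurable, has polynomial growth, satisfies $\mathbb E\varphi(z)=0$, and is not almost everywhere linear.

There is a unique formal series $\zeta(t)=\sum_{j\ge1}\zeta_jt^j$ with $\mathbb E[z\,e^{t\varphi(z)-\zeta(t)z}]=0$. Indeed, the coefficient of $t^j$ in this equation determines $\zeta_j$ from its predecessors. In particular $\zeta_1=\mathbb E[z\varphi(z)]$. Put $\bar\varphi(z)=\varphi(z)-\zeta_1z$, and define
$$w_{jk}=[t^j]\,\mathbb E\big[\mathrm{He}_k(z)e^{t\varphi(z)-\zeta(t)z}\big],\qquad\beta=\min\{j+k-2:\ k\ge2,\ w_{jk}\ne0\}.$$
This exponent is finite because $\varphi$ is not linear.

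We have $\beta=1$ exactly when $\mathbb E[\varphi\,\mathrm{He}_2]\ne0$, and [7] finds no gap in that case. Otherwise $\beta=2$ exactly when $\mathbb E[\varphi\,\mathrm{He}_3]\ne0$ or $\mathbb E[\bar\varphi^2\,\mathrm{He}_2]\ne0$. This includes tanh, erf, sign and $z^3$.

**Theorem 3 (Specialization Threshold).** *Suppose $\beta\ge2$. Let $g$ have polynomial growth, with $\mathbb Eg(z)=\mathbb E[zg(z)]=0$. There are constants $C_0,c>0$, depending only on $\varphi$ and $g$, such that the following hold for $p\ge C_0$.*

*(a) Let $(D\log p)^{C_0}\le\ell\le K\le p^{1/4}$ and $n\le K^\beta p/\ell$. Every degree-$D$ predictor $F$ satisfies*
$$\mathbb E\Big(F-\sum_kg(\langle\theta_k,x_0\rangle)\Big)^2\ge(1-1/\log p)\,K\,\mathbb Eg(z)^2,$$
*even if $\sum_k\theta_k$ is appended to the responses.*

*(b) Let $\zeta_1\ne0$, $K\le p^c$ and $n\ge K^\beta p\log^{C_0}p$. A polynomial-time spectral method estimates the projector onto $\operatorname{span}(\theta_1,\dots,\theta_K)$ with operator-norm error $o(1)$, with probability $1-o(1)$ as $p\to\infty$.*

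With $g=\bar\varphi$, part (a) says that no low-degree predictor of $y_0$ appreciably beats the linear function $\zeta_1\langle\sum_k\theta_k,x_0\rangle$. With $g=\mathrm{He}_2$ the two parts match, because an estimate $\hat\Pi$ from (b) gives the consistent predictor $p\|\hat\Pi x_0\|^2-K$.

**Remark 3.** The exponent of [7] is $\beta_\star=\min\{j:\mathbb E[\varphi^j\,\mathrm{He}_2]\ne0\}$. For the sign activation, $\beta_\star=\infty$ while $\beta=2$. The reason is that $\sum_k\theta_k$ is easy to learn, and contracting against it lowers the Hermite order. The question in [7] concerns message passing in a noisy model, with $p\to\infty$ before $K\to\infty$. Theorem 3 is its counterpart for low-degree estimators, with $K$ and $p$ growing together.

## 6 Discussions

The lower bounds are unconditional for the class in Definition 1. For general polynomial-time algorithms they are evidence only, and the low-degree heuristic has known exceptions [20]. Our algorithms use eigendecompositions and are not themselves polynomials.

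The noiseless lower bounds need $K$ to exceed a polylogarithm. Theorem 1 needs $K\le p^{3/4}$, because case (B) estimates an unstructured core of order $K^3$ entries. Its sample size also depends polylogarithmically on $1/\varepsilon$. Theorem 3 leaves open the exact exponent when $\zeta_1=0$.

# Supplement

## A Proofs of Lemmas 1 and 2

Write $\mathbb E_k$ and $\operatorname{Var}_k$ for expectation and variance in $\theta_k$ alone. Clear the denominator in (4.1), substitute $t=\mathsf D$, and apply both sides to a polynomial $F$. Taylor's formula says that $e^{\langle f,\nabla\rangle}F(w)=F(w+f)$. Evaluating at $w=Y-f(\theta_1)$ gives
$$\mathbb E_1[\psi(\theta_1)F(Y)]=\sum_{d=1}^D\kappa_d^\psi\,\mathbb E_1[\mathsf D^{\otimes d}F(Y)].\tag{A.1}$$

*Proof of Lemma 1.* Iterating $\mathrm M(r)$ gives $\|\mathsf D^{\otimes d}F\|_2\le r^d\|F\|_2$. By (A.1) and symmetry,
$$\Big|\mathbb E\Big[F\sum_kg(\theta_k)\Big]\Big|\le K|\kappa^g|_r\|F\|_2.$$
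Expand the square and minimize over $\|F\|_2$. ∎

*Proof of Lemma 2.* Part (a) follows by conditioning on the $\theta_k$ and expanding in Hermite polynomials of $\xi$.

For (b), let $H$ be a polynomial of degree at most $D$. Given $\xi$, the variable $H(Y)$ is a sum of functions of at most $D$ of the $\theta_k$. Its Hoeffding decomposition therefore gives $\sum_k\mathbb E\operatorname{Var}_kH\le D\|H\|_2^2$. By symmetry,
$$\mathbb E\operatorname{Var}_1H(Y)\le(D/K)\|H(Y)\|_2^2.\tag{A.2}$$
Applied to the coordinates of $\mathsf DF$, this yields $\|\mathbb E_1\mathsf DF\|_2\ge\|\mathsf DF\|_2/\sqrt2$.

For $\sigma>0$, let $\mu(\sigma)$ be the least constant for which $\mathrm M(\mu(\sigma))$ holds. Suppose $\mu(\sigma)\le r$, so that $\|\mathsf D^{\otimes d}F\|_2\le r^{d-1}\|\mathsf DF\|_2$. Bessel's inequality, (A.2) and (A.1) give
$$\sqrt{D/K}\,\|F\|_2\ge\|\mathbb E_1[\psi F]\|_2\ge\Big(\frac1{2\sqrt2}-\frac1{10}\Big)\|\mathsf DF\|_2\ge\frac14\|\mathsf DF\|_2.$$
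Thus $\mu(\sigma)\le r$ implies $\mu(\sigma)\le4r/5$.

Now $\mu(\sigma)^2$ is the largest ratio of two quadratic forms on a finite-dimensional space. Both forms are continuous in $\sigma$, and the denominator is positive definite because $Y$ has a density. Hence $\mu$ is continuous on $(0,\infty)$. Iterating (a) shows that $\mu(\sigma)\to0$ as $\sigma\to\infty$.

Since $\mu$ takes no value in $(4r/5,r]$, it is at most $4r/5$ on all of $(0,\infty)$. Letting $\sigma\to0$ for each fixed $F$ covers the noiseless case. ∎

## B Proof of Theorem 1: Upper Bound

We use three elementary facts.

**Concentration.** Let $W_1,\dots,W_m$ be i.i.d. copies of a random matrix $W$ with dimensions at most $p^3$, where $m\le n$. Suppose $\|W\|$ has $L^k$ norm at most $k^{C}B$ for all $k\ge2$, and that $\|\mathbb EWW^\top\|$ and $\|\mathbb EW^\top W\|$ are at most $\nu^2$. Then, with probability at least $1-e^{-20L}$,
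$$\Big\|\frac1m\sum_iW_i-\mathbb EW\Big\|\le L^{C'}\Big(\frac\nu{\sqrt m}+\frac Bm\Big).\tag{B.1}$$
To see this, truncate at norm $e(50L)^CB$. Each summand changes with probability at most $e^{-50L}$, and the mean moves by at most $2^CBe^{-25L}$. Then apply the matrix Bernstein inequality [21]. Below, the moment conditions follow from Hölder's inequality and Gaussian hypercontractivity.

**Thresholding.** If $v^*$ is $k$-sparse, keeping the $k$ largest entries of $v$ gives squared error at most $5k\|v-v^*\|_\infty^2$.

**Subspace selection.** Let $P$ maximize $\langle P,\hat M\rangle$ over a family of rank-$k$ projectors. Suppose the family contains a projector $P_0$ with $P_0A=A$. If $\hat M=AA^\top+E+\Xi$, then
$$\|(I-P)A\|_F^2=\langle P_0-P,AA^\top\rangle\le2k\|E\|+\|\Xi\|_*.\tag{B.2}$$
For coordinate projectors, $\|E\|$ may be replaced by $\max_j|E_{jj}|$.

Now condition on the past at the start of a round. Put
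$$\mathscr R=\mathscr T^*-\hat{\mathscr T},\quad A=\mathscr R_{(1)},\quad h=b^*-\hat b,\quad \Delta=\|\mathscr R\|_F^2+\|h\|^2,\quad V=\Delta+\sigma^2.$$
We show that the round replaces $\Delta$ by at most $L^C\rho_mV$. Since $\rho_m\le8T_0\rho_n$, we may assume $L^C\rho_m\le1/2$. In particular $m\ge q^2$.

The unfolding of $\mathscr T^*$ has rank at most $3K$ and at most $s_0$ nonzero rows. In cases (A) and (B) the same holds for $\hat{\mathscr T}$. So in these cases $A$ has rank at most $6K$ and at most $2s_0$ nonzero rows.

**Step 1.** We have $\mathbb E[zx]=h$. By coordinatewise concentration and thresholding, the new $h$ satisfies
$$\|h\|^2\le L^CVs_0/m\le L^CVKq^2/m\le L^C\rho_mV.\tag{B.3}$$
From now on $h$ denotes this vector. We still have $\|z\|_k\le Ck^{3/2}\sqrt V$.

**Step 2(A).** Here $\rho_m=Kq/\sqrt m\ge K/q$. Hence $K\le q$ and $|S|\le6q^2$. Gaussian integration by parts gives
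$$\mathbb E[z^2(xx^\top-I)]=36AA^\top+\Xi,\qquad\Xi=12\mathscr R(h,\cdot,\cdot)+2hh^\top.$$
The matrix $\mathscr R(h,\cdot,\cdot)$ has rank at most $6K$. By (B.3),
$$\|\Xi\|_*\le C\sqrt{KV}\|h\|+2\|h\|^2\le L^C\rho_mV.$$

Let $Q$ be the coordinate projector onto $S$. If $s>\sqrt p$, then $Q=I$. Otherwise each diagonal entry is estimated within $L^CV/\sqrt m$, and (B.2) gives
$$\|(I-Q)A\|_F^2\le L^CVKs/\sqrt m+\|\Xi\|_*\le L^C\rho_mV.$$
On the block $S\times S$, (B.1) applies with $\nu=CVq$ and $B=CVq^2$. The resulting operator-norm error is at most $L^CVq/\sqrt m$. Applying (B.2) to $QA$ and adding the two losses, we obtain
$$\|(I-P)A\|_F^2\le L^C\rho_mV.\tag{B.4}$$

**Step 2(B).** Here $m>p^2$ and $\rho_m=Kp^{3/2}/m$. Write $\frac16\hat{\mathbb E}_j[z\mathscr H(x)]_{(1)}=A+E_j$ for $j=2,3$.

For a fixed matrix $U$, the summand $z\mathscr H(x)_{(1)}U$ has $\nu^2\le CV(\|U\|_F^2+p\|U\|^2)$ and $B\le C\sqrt{Vp}\,\|U\|_F$. Therefore $\|E_j\|\le L^Cp\sqrt{V/m}$. If $\operatorname{rank}U\le p$, we also have
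$$\|E_jU\|\le L^C\sqrt{Vp/m}\,\|U\|.$$
Conditioning on $E_3$ gives $\|E_2E_3^\top\|\le L^CVp^{3/2}/m$.

Let $\Pi$ project onto the row space of $A$, and put $\tilde A=A+\frac12(E_2+E_3)\Pi$. Then
$$\operatorname{Sym}\big[(A+E_2)(A+E_3)^\top\big]-\tilde A\tilde A^\top=\operatorname{Sym}(E_2E_3^\top)-\tfrac14(E_2+E_3)\Pi(E_2+E_3)^\top.$$
The right side has norm at most $L^CVp^{3/2}/m$. Moreover $\operatorname{rank}\tilde A\le6K$ and $\|\tilde A-A\|_F^2\le L^CVKp/m$. Applying (B.2) to $\tilde A$ gives (B.4) again.

**Step 3.** In cases (A) and (B), we have $\|\mathscr R-P\cdot\mathscr R\|_F^2\le3\|(I-P)A\|_F^2$. The fourth batch estimates $P\cdot\mathscr R$ with squared error at most $L^CVK^3/m$. This is at most $L^C\rho_mV$, because $K\le q$ in (A) and $K\le p^{3/4}$ in (B).

Each of the two truncations multiplies the Frobenius error by at most $1+\sqrt3$. Indeed, each chooses the best projector for the unfolding from a family that contains one fixing $\mathscr T^*$. So the part discarded in one mode is no larger than the current error.

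In case (C), the updated tensor has entrywise error at most $L^C\sqrt{V/m}$, and $\mathscr T^*$ is $6Ks^3$-sparse. Thresholding gives squared error at most $L^CVKs^3/m=L^C\rho_mV$. Symmetrization does not increase it.

Initially $\Delta\le10p\|\mathscr T^*\|_F^2$. Iterating $\Delta\mapsto L^C\rho_m(\Delta+\sigma^2)$ for $T_0$ rounds proves the error bound. A union bound over the $O(T_0p^3)$ uses of (B.1) gives the probability. ∎

## C Proof of Theorem 2: Lower Bound

Rescale so that $\eta=1$. Throughout, $\Gamma$ denotes a quantity of the form $(D\log p)^C$, where $C$ may change between lines but does not depend on $C_0$.

Conditionally on the design, we use Section 4.3 with $\mathsf D=\nabla$ and
$$\theta=(a,b,c),\qquad f_i=\langle a,u_i\rangle\langle b,v_i\rangle\langle c,w_i\rangle,\qquad\psi=p^{3/2}a\otimes b\otimes c.$$
Then $\mathbb E\psi=0$ and $\mathbb E\psi\psi^\top=I$. Set $r=5\sqrt{D/K}$ if $K\ge\sigma^2$, and $r=\sqrt D/\sigma$ otherwise. In both cases $r^2\le50D/\Lambda$, so
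$$\delta:=\max\{r^2,\ nr^2/q^3,\ nr^4/q^2\}\le\Gamma/\ell.$$

**Step 1: Centering.** Let $\chi$ be a product of three independent standard Gaussians. Define polynomials $A_j$ by the formal identity
$$e^{tx}/\mathbb Ee^{t\chi}=\sum_jA_j(x)t^j.$$
Each $A_j$ has the parity of $j$, and $\mathbb EA_j(\chi)=0$ for $j\ge1$.

For $j\le D$ we have $\|\chi^j\|_2/j!\le B^j$ with $B=\sqrt{8D}$. Up to degree $D$, the series $\sum_j\|A_j(\chi)\|_2t^j$ is therefore majorized by $1/(1-2Bt)$. Hence $\|A_j(\chi)\|_2^2\le(32D)^j$.

Divide the numerator and denominator of (4.1) by $\prod_i\mathbb Ee^{t_i\chi}$. This gives $\kappa^\psi=\mathsf N/\mathsf Z$, where
$$\mathsf Z_\alpha=\mathbb E_\theta\prod_iA_{\alpha_i}(f_i),\qquad\mathsf N_\alpha=\mathbb E_\theta\Big[\psi\prod_iA_{\alpha_i}(f_i)\Big].$$
The symmetry $a\mapsto-a$ shows that $\mathsf N_\alpha=0$ unless $|\alpha|$ is odd.

**Step 2: Frobenius bounds.** Let $\theta'$ be an independent copy of $\theta$. Denote the overlaps $\langle a,a'\rangle,\langle b,b'\rangle,\langle c,c'\rangle$ by $\omega_1,\omega_2,\omega_3$.

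In the Hermite expansion of $A_j(\chi)$ with $j\ge1$, all three degrees have the parity of $j$, and they are not all zero. Averaging over the $i$th sketching therefore gives
$$\big|\mathbb E[A_j(f_i(\theta))A_j(f_i(\theta'))\mid\theta,\theta']\big|\le(32D)^j\begin{cases}|\omega_1\omega_2\omega_3|,&j\text{ odd},\\ \max_l\omega_l^2,&j\text{ even}.\end{cases}\tag{C.1}$$

Let $H$ be the size of the intersection of the supports of $a$ and $a'$. Its $k$th factorial moment is at most $(s^2/p)^k$, so $\mathbb EH^k\le\prod_{l=0}^{k-1}(s^2/p+l)$. Spherical moment bounds then give
$$\mathbb E\omega_1^{2k}\le((2k-1)!!)^2s^{-2k}\,\mathbb EH^k\le(2k)^{3k}p^{-1}q^{-2(k-1)}.$$
By Cauchy–Schwarz, both $\mathbb E|\omega_1|^l$ and $p\,\mathbb E|\omega_1|^{l+2}$ are at most $(\Gamma/q)^l$ for $0\le l\le3D$.

For $|\alpha|=d\le D$, define $l(\alpha)$ by counting 3 for each odd entry of $\alpha$ and 2 for each nonzero even entry. Write each square as an expectation over $(\theta,\theta')$, and use (C.1) and the independence of the sketchings. This gives
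$$\mathbb E\mathsf Z_\alpha^2\le\Gamma^dq^{-l(\alpha)},\qquad\mathbb E\|\mathsf N_\alpha\|^2\le\Gamma^dq^{3-l(\alpha)}.$$
In the second bound, one odd entry combines with $\langle\psi(\theta),\psi(\theta')\rangle$ to produce the weight $p^3\omega_1^2\omega_2^2\omega_3^2$.

Now sum over $\alpha$ with weight $r^{2d}$. There are at most $2^d$ sequences of nonzero entries, and at most $n$ positions for each entry. An entry equal to 1 contributes $nr^2/q^3\le\delta$. An entry equal to $j\ge2$ contributes at most $nr^{2j}/q^2\le\delta^{j/2}$. The distinguished odd entry contributes $nr^{2j}\le nr^2\delta^{j-1}$. Hence
$$r^{2d}\sum_{|\alpha|=d}\mathbb E\mathsf Z_\alpha^2\le\Gamma^d\delta^{d/2},\qquad r^{2d}\sum_{|\alpha|=d}\mathbb E\|\mathsf N_\alpha\|^2\le nr^2\Gamma^d\delta^{(d-1)/2}.\tag{C.2}$$
For large $C_0$, (2.2) then gives
$$\mathbb E|\mathsf Z-1|_r\le\ell^{-1/5},\qquad\mathbb E|\mathsf N|_{F,r}^2\le\Gamma nr^2.\tag{C.3}$$

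**Step 3: Operator bounds.** This step is needed only when $K\ge\sigma^2$. In that case $K\ge\ell/2$ and $n\le2p^3/\ell$.

Put $B_d=\sum_{|\alpha|=d}\mathsf N_\alpha\mathsf N_\alpha^\top$. Its law is invariant under signed permutations of the coordinates in each mode. Hence $\mathbb EB_d=p^{-3}(\mathbb E\operatorname{tr}B_d)I$.

Let $b_S$ be the sum of the terms of $B_d$ with $\operatorname{supp}\alpha=S$, and let $d'=\min(d,n)$. Then $B_d$ is a U-statistic of order $d'$ in the sketchings, with positive semidefinite kernel
$$U=\sum_{S\subseteq[d']}\binom n{|S|}\binom{d'}{|S|}^{-1}b_S.$$
By Hoeffding's representation, $B_d$ is an average of means of $k=\lfloor n/d'\rfloor$ independent copies $U_1,\dots,U_k$ of $U$.

For independent positive semidefinite $M\times M$ matrices, [22, Theorem 5.1] gives
$$\mathbb E\Big\|\sum_jU_j\Big\|\le2\Big\|\sum_j\mathbb EU_j\Big\|+C\log(2M)\,\mathbb E\max_j\|U_j\|.$$
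Here $\|U\|\le\operatorname{tr}U$, which is a sum of squares of Gaussian polynomials of degree at most $3d$. Hypercontractivity at order $3\log p$ gives $\mathbb E\max_j\operatorname{tr}U_j\le\Gamma^d\,\mathbb E\operatorname{tr}B_d$. Thus $\mathbb E\|B_d\|\le\Gamma^d\,\mathbb E\operatorname{tr}B_d/n$. Together with (2.2) and (C.2), this yields
$$\mathbb E|\mathsf N-\mathsf N_1|_r\le r\sum_{d\ge3}\Gamma^d\delta^{(d-1)/4}\le r\ell^{-1/5}.\tag{C.4}$$

The matrix $\kappa_1^\psi=\mathsf N_1$ has columns $p^{-3/2}u_i\otimes v_i\otimes w_i$. We use [23, Theorem 5.62]. It states that if an $M\times n$ matrix $X$ with $n\le M$ has independent isotropic columns $X_j$ of norm $\sqrt M$, then
$$\mathbb E\|M^{-1}X^\top X-I\|\le\frac CM\Big(\log n\cdot\mathbb E\max_j\sum_{k\ne j}\langle X_j,X_k\rangle^2\Big)^{1/2}.$$
Apply this with $M=p^3$, after normalizing each sketching vector to length $\sqrt p$. The right side is at most $C\sqrt{n\log^4p/p^3}\le\ell^{-1/5}$. All sketching vectors have length within 1% of $\sqrt p$, except with probability $Cp^3e^{-cp}$. So the singular values of $\mathsf N_1$ lie in $[1/2,2]$ with probability at least $1-C\ell^{-1/5}-Cp^3e^{-cp}$.

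**Step 4: Conclusion.** Call the design *good* if $|\mathsf Z-1|_r\le1/100$. When $K\ge\sigma^2$, require also the singular value bound and $|\mathsf N-\mathsf N_1|_r\le r/20$. By (C.3) and (C.4), the design is good with probability at least $1-1/(2\log p)$.

For a good design, $|\mathsf Z^{-1}-1|_r\le1/99$. When $K\ge\sigma^2$, it follows that
$$|\kappa^\psi-\kappa_1^\psi|_r\le|\mathsf N-\mathsf N_1|_r|\mathsf Z^{-1}|_r+2r|\mathsf Z^{-1}-1|_r\le r/10.$$
So Lemma 2 gives $\mathrm M(r)$ in both cases.

Since $\mathscr T^*=p^{-3/2}\sum_k\psi(\theta_k)$, we may apply Lemma 1 to each entry and sum using Minkowski's inequality. Given a good design, the risk is at least
$$K-K^2p^{-3}|\kappa^\psi|_{F,r}^2\ge K-2K^2p^{-3}|\mathsf N|_{F,r}^2.$$
By (C.3), the subtracted term has expectation at most $K\Gamma\delta\cdot Kq^3/p^3\le K\Gamma\delta\le K/(2\log p)$. Averaging over the design proves the theorem. ∎

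## D Proof of Theorem 3: Specialization Threshold

Truncate $\zeta$ after degree $\beta$, and put $h_j(z)=[t^j]e^{t\varphi(z)-\zeta(t)z}$. The truncation does not change $w_{jk}$ for $j\le\beta$. Therefore
$$\mathbb E[h_j\,\mathrm{He}_k]=0\qquad\text{whenever }k\ge1\text{ and }j+k\le\beta+1.\tag{D.1}$$
Cauchy's estimate gives $|h_j(z)|\le C^j(1+|z|+|\varphi(z)|)^j$, so $\|h_j\|_4\le(Cj)^{Cj}$.

### D.1 Proof of part (a)

Normalize so that $\mathbb E\bar\varphi^2=\mathbb Eg^2=1$. Extra samples only help, so take $n=\lfloor K^\beta p/\ell\rfloor$. Put
$$\lambda=(n/p)^{1/\beta},\qquad r=5\sqrt{D/K}.$$
Then $\sqrt\ell/2\le\lambda\le K\ell^{-1/\beta}$. We use $\Gamma$ as in Section C.

**Step 1: Change of variables.** Use $n$ *sample* indices $i$ with directions $x_i$, and $p$ *coordinate* indices $a$ with directions $e_a$. Write $z_v$ for the inner product of $\theta$ with the direction of index $v$. Take $f_i=\varphi(z_i)$ and $f_a=z_a$, so that $Y$ consists of the responses and $\sum_k\theta_k$. Choose
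$$\mathsf D_i=\partial_i,\qquad\mathsf D_a=\partial_a+\sum_ix_{ia}\,\zeta(\partial_i).$$
Then $\nabla=\pi(\mathsf D)$ with $\pi_i(t)=t_i$ and $\pi_a(t)=t_a-\sum_ix_{ia}\zeta(t_i)$. Consequently
$$e^{\langle\pi(t),f\rangle}=\prod_i\Big(\sum_jh_j(z_i)t_i^j\Big)\prod_ae^{t_az_a}.$$
This substitution removes the dominant leaves from the graph expansion below, as the Legendre transform does in Plefka's expansion [19].

Let $G$ be the Gram matrix of all directions, including $x_0$, and let $X$ have rows $x_1,\dots,x_n$. With probability at least $1-1/p$,
$$\max_{u\ne v}|G_{uv}|\le\tau:=\sqrt{C\log p/p},\qquad\|X\|^2\le Cn/p.\tag{D.2}$$
Fix such a design.

Let $\psi$ have entries $\bar\varphi(z_i)/\sqrt2$ and $z_a/\sqrt2$. Then $\mathbb E\psi\psi^\top=\Sigma/2$ and $\kappa_1^\psi=\Sigma/\sqrt2$, where $\Sigma$ has unit diagonal. By (D.1), only pairs of samples give nonzero off-diagonal entries, and these have magnitude at most $\tau^{\beta+1}$. Since $K\le p^{1/4}$ and $\beta\ge2$,
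$$\|\Sigma-I\|\le n\tau^{\beta+1}\le1/4.$$
This verifies the first two conditions of Lemma 2(b).

Write $\kappa^g$ for the series of the target $g(\langle\theta,x_0\rangle)$. We will prove
$$\|\kappa_d^\psi\|\le\Gamma^d\lambda^{(d-1)/2},\qquad\|\kappa_d^g\|\le\Gamma^d\lambda^{(d-2)/2}\qquad(1\le d\le D).\tag{D.3}$$
Since $r^2\lambda\le25D\ell^{-1/\beta}$, the first bound gives $\mathrm M(r)$ by Lemma 2(b). The second gives $K|\kappa^g|_r^2\le\Gamma/\lambda\le\Gamma/\sqrt\ell$. Lemma 1 then proves part (a).

**Step 2: Graph expansion.** Put $J=d+1$ and $R=1/(4J^2)$. For at most $J$ standard Gaussians with correlations $|G_{uv}|\le R$, the Kibble–Slepian formula reads
$$\mathbb E\prod_vH_v(z_v)=\sum_\gamma\prod_{u<v}\frac{G_{uv}^{\gamma_{uv}}}{\gamma_{uv}!}\prod_v\mathbb E[H_v\,\mathrm{He}_{k_v}].\tag{D.4}$$
The sum runs over loopless multigraphs $\gamma$, and $k_v$ is the degree of $v$.

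Give a power series $\sum_\gamma c_\gamma G^\gamma$ the submultiplicative norm $\sum_\gamma|c_\gamma|R^{|\gamma|}$, where $|\gamma|$ counts edges. We have $|\mathbb E[H_v\mathrm{He}_k]|\le\|H_v\|_2\sqrt{k!}$. By the multinomial theorem, the norm of (D.4) is at most
$$\prod_v\Big(\|H_v\|_2\sum_{k\ge0}(J\sqrt R)^k\Big)=\prod_v2\|H_v\|_2.$$
For polynomials, (D.4) is Wick's formula. It extends to $H_v\in L^2$ by this bound, since the joint density of the $z_v$ relative to independent Gaussians is square-integrable.

Consider an entry of $\kappa_d^\psi$ or $\kappa_d^g$, indexed by $(i_0;i_1,\dots,i_d)$. Call its distinct indices *vertices*, and call $i_0$ the *root*. Let $j_v$ be the multiplicity of vertex $v$ among all $J$ indices. The *pattern* of the entry records which indices coincide and which are samples. There are at most $(2J)^J$ patterns.

Expand the denominator of (4.1) as a geometric series. The entry becomes a combination of at most $J^J$ products of expectations (D.4), with coefficients of magnitude at most one. Each product contains at most $J$ vertex occurrences. So the entry equals $\sum_\gamma c_\gamma G^\gamma$, where $c_\gamma$ depends only on the pattern and
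$$\sum_\gamma|c_\gamma|R^{|\gamma|}\le\Gamma^d.\tag{D.5}$$

A multigraph with $c_\gamma\ne0$ has the following properties.

- It is connected. Indeed, if the correlations across a cut are set to zero, the factors on the side without the root cancel in (4.1).
- Every non-root sample vertex has $j_v+k_v\ge\beta+2$. It has positive degree in some factor of the product, and (D.1) applies in that factor.
- A root of multiplicity one occurs in only one factor. Its degree is at least $\beta+1$ if it is a sample, exactly 1 if it is a coordinate, and at least 2 if it is the test point.

Suppose there are $V$ vertices, and let $e=|\gamma|-V+1\ge0$. Let $U$ count the sample vertices, excluding the root if it is repeated or is the test point. Every vertex has $j_v+k_v\ge2$, and $\sum_v(j_v+k_v-2)=J-2+2e$. Therefore
$$\beta U\le J-2+2e,\tag{D.6}$$
and the right side can be lowered by one when the root is the test point.

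**Step 3: Norm of one graph.** Fix a pattern and $\gamma$. Let $M_\gamma$ be the matrix with entries $G^\gamma$ on index tuples of that pattern, and zero elsewhere. Put
$$\Pi=(n/p)^Up^{V-1}\tau^{2|\gamma|}.$$
There are three cases.

1. *The root is repeated or is the test point.* Each column meets at most one row. So $\|M_\gamma\|^2$ is the largest squared row norm, which is at most $\Pi$.
2. *Otherwise, suppose the root has a simple edge to a vertex $b$.* Fix the indices of all other vertices. The resulting block, indexed by $(i_0,i_b)$, is a block of $G-I$ multiplied on both sides by diagonal matrices. By (D.2), this block of $G-I$ has squared norm at most $CN_0N_b\tau^2/p$, where $N_0,N_b\in\{n,p\}$ are its dimensions. Bound the other edges by $\tau$ and sum the squared norms over the fixed indices. This gives $\|M_\gamma\|^2\le C\Pi$.
3. *In the remaining case,* the root is a sample of degree at least 3 with no simple edge. Then $e\ge2$, and $\|M_\gamma\|^2\le\|M_\gamma\|_F^2\le p\Pi$.

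By (D.6) and $|\gamma|\le J+e$,
$$R^{-2|\gamma|}\Pi\le\Gamma^J\lambda^{J-2}(\Gamma\lambda^2/p)^e\le\Gamma^J\lambda^{J-2}p^{-e/2}.$$
The last factor absorbs the extra $p$ in case 3. For the test point, the bound gains a further factor $\lambda^{-1}$. Summing over $\gamma$ with (D.5), and then over patterns, proves (D.3). ∎

### D.2 Proof of part (b)

**Step 1: An ideal model.** First let the input $\tilde x$ be standard Gaussian, and let the teacher be a $p\times K$ matrix $O$ with orthonormal columns. Put
$$\mathbf z=O^\top\tilde x,\qquad y=\sum_l\varphi(z_l),\qquad S=\sum_lz_l=\langle O\mathbf 1,\tilde x\rangle.$$
Choose $j\ge1$ and $k\ge2$ with $j+k=\beta+2$ and $w_{jk}\ne0$. Define
$$M(t,u)=\mathbb Ee^{t\varphi(z)+(u-\zeta(t))z},\qquad P(y,S)=[t^ju^{k-2}]\ \frac{e^{ty+(u-\zeta(t))S}}{M(t,u)^K}.$$
The series $\log M$ has no terms of degree below two. So $P$ is a fixed polynomial of degree at most $\beta$ in $(y,S,\sqrt K)$. In particular $\|P\|_l\le Cl^CK^{\beta/2}$ for $l\ge2$.

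By (D.1), every term of $\log M-u^2/2$ that involves $u$ has total degree at least $\beta+2$. The coefficient of $t^ju^k$ is $w_{jk}/k!$. Hence
$$\mathbb E[Pz_1z_2]=[t^ju^{k-2}](\partial_u\log M)^2=0,\qquad\mathbb E[P(z_1^2-1)]=\frac{w_{jk}}{(k-2)!}=:a\ne0.$$
It follows that $\mathbb E[P(\tilde x\tilde x^\top-I)]=aOO^\top$. Also $\mathbb E[y\tilde x]=\zeta_1O\mathbf 1$.

**Step 2: Comparison with the actual model.** Now put $\tilde x=\sqrt p\,x$, and take the polar decomposition $(\theta_1,\dots,\theta_K)/\sqrt p=OB$. For small $c$ we have $\|B-I\|_F\le p^{-1/3}$ with probability $1-o(1)$. Condition on such a teacher. The responses are those of the teacher $O$ at the input $x'=(I+O(B-I)O^\top)\tilde x$.

A $k'$-dimensional projection of $\tilde x$ has density proportional to $(1-\|w\|^2/p)_+^{(p-k'-2)/2}$. This density is at most $e^{(k'+2)^2/(2p)}$ times the Gaussian one. Take any subspace of dimension at most $K+2$ that contains the range of $O$. The projection of $x'$ onto it therefore has $\chi^2$-divergence at most $Cp^{-2/3}$ from the standard Gaussian.

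Consider a fixed polynomial in $y$, $\sqrt K$ and two linear forms of $\tilde x$ with norm at most $2K$. By Cauchy–Schwarz, its mean differs from its ideal value by at most $K^Cp^{-1/3}$. The ideal moment bounds also remain valid, up to constants.

**Step 3: The estimator.** We may assume $n=\lceil K^\beta p\log^{C_0}p\rceil$. Split the sample in half, and compute
$$\hat v=\zeta_1^{-1}\hat{\mathbb E}_1[y\tilde x],\qquad\hat M=a^{-1}\hat{\mathbb E}_2\big[P(y,\langle\hat v,\tilde x\rangle)(\tilde x\tilde x^\top-I)\big].$$
The total variance of $\hat v$ is at most $CKp/n$. By Step 2, for small $c$ and with probability $1-o(1)$,
$$\|\hat v-O\mathbf 1\|\le K^{(1-\beta)/2}/\log p.$$

In the ideal model, replacing $S$ by $\langle\hat v,\tilde x\rangle$ then changes $P$ by $O(1/\log p)$ in $L^2$. Steps 1 and 2 give $\|\mathbb E[\hat M\mid\hat v]-OO^\top\|=o(1)$.

Finally, (B.1) with $\nu^2=CK^\beta p$ and norm parameter $CK^{\beta/2}p$ gives $\|\hat M-\mathbb E[\hat M\mid\hat v]\|=o(1)$ with probability $1-o(1)$. By the Davis–Kahan theorem, the projector onto the top $K$ eigenvectors of $\hat M$ is within $o(1)$ of $OO^\top$. ∎
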